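# Permanently Silent Rings in Leaky Integrate-and-Fire Multiplex Networks: Sharp Threshold, Attractors and Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of two coupled rings of Leaky Integrate-and-Fire (LIF) neurons have shown that one ring can stay entirely below threshold while the other fires. The effect was found for attractive inter-ring coupling and unequal intra-ring couplings. We prove that it can be permanent, in finite networks and at finite coupling. We construct exact silent states on a parameter strip containing the whole numerically reported region. We also obtain exponentially stable silent states, both for the simulated network and for a large class of others. These include networks of two identical rings, so no mismatch is needed. Repulsive inter-ring coupling $-1\le s<0$ excludes a silent ring. When the subthreshold dynamics is stable, silence requires $s>2(\mu-u_{\rm th})/(u_{\rm th}-u_{\rm rest})$, and this constant is sharp.

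## I. INTRODUCTION

Networks of identical oscillators often divide into parts that behave differently. In a chimera state the parts differ in coherence [1,2]. In a bump state some elements fire while others remain below threshold [3]. Both patterns occur in LIF networks with nonlocal diffusive coupling, on rings [4], on tori [5] and in two-ring multiplexes [6].

Anesiadis and Hizanidis [7] reported a stronger form of this division. They simulated two rings, L and R, with intra-ring couplings $\sigma^{\rm L},\sigma^{\rm R}$ and inter-ring coupling $s$. For $s=+0.1$, no element of ring R fired when $(\sigma^{\rm L},\sigma^{\rm R})$ lay in $[-2,-0.8]\times[-0.5,0)$ or in $[-2,-0.6)\times(0,1]$. For $s=-0.1$ the effect was absent. They associated it with a sufficiently large difference between $\sigma^{\rm L}$ and $\sigma^{\rm R}$. The evidence consists of runs of 4000 time units on a parameter grid.

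The closest analytical study of this model is the self-consistency theory of stationary bumps in one infinitely large layer [5]. Symmetry breaking between two neuronal populations is known for synaptic coupling [8,9], including states with one quiescent population [10]. We know of no earlier proof that a ring of the diffusively coupled multiplex can remain silent.

Three of our tools are classical. Chow and Kopell [11] wrote electrically coupled LIF potentials as sums of responses to past spikes. Stability analysis through perturbed firing times goes back to Refs. [12,13]. Travelling waves in synaptically coupled LIF networks are treated in Refs. [13–15].

The present study proves the following.

1. For the network of Ref. [7] with $s=0.1$, permanently silent states exist for all $\sigma^{\rm L}\in[-2,-0.6]$ and **all real** $\sigma^{\rm R}$.
2. For the same network, a silent state is an **attractor** when $\sigma^{\rm L}=-0.8$ and $-0.8\le\sigma^{\rm R}\le1$. This includes identical rings.
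3. Silent attractors exist for **every** $s>0$ and $\sigma^{\rm L}<0$ with stable subthreshold dynamics, provided the rings are long and $u_{\rm th}$ is close to $\mu$.
4. Silence is impossible for $-1\le s\le0$. With stable subthreshold dynamics it is also impossible below an explicit positive value of $s$, which is **optimal**.

Section II introduces the model, its travelling waves and a stability criterion. Section III contains the four theorems, and Sec. IV discusses their scope. No simulations are used. All decimals are rounded values of the elementary expressions displayed.

## II. THE MODEL

An isolated LIF element obeys $\dot u=\mu-u$. It is reset to $u_{\rm rest}$ on crossing $u_{\rm th}$, where $u_{\rm rest}<u_{\rm th}<\mu$.

### A. The multiplex as a linear system with kicks

Each ring has $N$ elements and coupling range $K$, with $2K<N$. Between resets,

$$
\dot u_j^{\rm L}=\mu-u_j^{\rm L}+\frac{\sigma^{\rm L}}{2K}\sum_{k=j-K}^{j+K}\big(u_k^{\rm L}-u_j^{\rm L}\big)+s\big(u_j^{\rm R}-u_j^{\rm L}\big),
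$$

and likewise with L and R exchanged. The *working set* of Ref. [7] is $\mu=1$, $u_{\rm rest}=0$, $u_{\rm th}=0.98$, $N=500$, $K=120$.

Put

$$
x_j=\frac{\mu-u_j^{\rm L}}{u_{\rm th}-u_{\rm rest}},\qquad y_j=\frac{\mu-u_j^{\rm R}}{u_{\rm th}-u_{\rm rest}},\qquad \eta=\frac{\mu-u_{\rm th}}{u_{\rm th}-u_{\rm rest}} .
$$

For the working set, $\eta=1/49=0.020408\ldots$ The vector $D=(x,y)$ satisfies

$$
\dot D=-MD,\qquad M=\begin{pmatrix}1+s+\sigma^{\rm L}\mathcal L&-s\\-s&1+s+\sigma^{\rm R}\mathcal L\end{pmatrix}, \tag{1}
$$

where $(\mathcal Lx)_j=x_j-\frac1{2K}\sum_{0<|i|\le K}x_{j+i}$. A component that falls through the level $\eta$ receives a kick $+1$. The norm $|D-(\eta+\frac12)\mathbf 1|$ is unchanged by kicks and grows at most exponentially, so spikes cannot accumulate in finite time.

We call ring R *silent* if none of its elements fires at any $t\ge0$. We call the network *dissipative* if $M$ is positive definite. This means that, without resets, all potentials would relax to $\mu$.

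The symbol of $\mathcal L$ is $\ell(\phi)=1-K^{-1}\sum_{j=1}^K\cos j\phi$. Let $M(\ell)$ be the $2\times2$ matrix obtained by replacing $\mathcal L$ with $\ell$ in Eq. (1). On the $k$-th Fourier mode, $M$ acts as

$$
M_k=M\big(\ell(2\pi k/N)\big)=\begin{pmatrix}p_k&-s\\-s&r_k\end{pmatrix}.
$$

Define $b_k=p_k^2+s^2$ and

$$
G_k(\lambda)=\big[(\lambda+M_k)^{-1}\big]_{11}=\Big(\lambda+p_k-\frac{s^2}{\lambda+r_k}\Big)^{-1},\qquad H_k(\lambda)=1-\lambda G_k(\lambda).
$$

If $m_\pm$ are the eigenvalues of $M_k$, then $G_k=\sum_\pm w_\pm/(\lambda+m_\pm)$. The weights $w_\pm\ge0$ satisfy $\sum w_\pm=1$, $\sum w_\pm m_\pm=p_k$ and $\sum w_\pm m_\pm^2=b_k$. In particular $|G_k(i\Omega)|\le1/|\Omega|$ for real $\Omega\ne0$, and therefore

$$
\Big|G_k(i\Omega)-\frac1{i\Omega+p_k}\Big|\le\frac{s^2}{\Omega^2|i\Omega+r_k|},\qquad
\Big|H_k(i\Omega)-\frac{p_k}{i\Omega}\Big|\le\frac{p_k^2}{\Omega^2}+\frac{s^2}{|\Omega||i\Omega+r_k|}\le\frac{b_k}{\Omega^2}. \tag{2}
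$$

### B. Silent waves

Let $s>0$. Fix an integer winding number $q$ and a period $T$, and put $\omega=2\pi/T$ and $h=qT/N$. Kick $x_j$ at the times $t_{jn}=jh+nT$, $n\in\mathbb Z$, and never kick $y$. Equation (1) then has the periodic solution $(x_j,y_j)(t)=(X,Y)(t-jh)$, where

$$
X(t)=\frac1T\sum_{n}G_{qn}(in\omega)e^{in\omega t},\qquad Y(t)=\frac sT\sum_n\frac{e^{in\omega t}}{Q_n},\qquad Q_n=\det(in\omega+M_{qn}). \tag{3}
$$

Sums over $n\in\mathbb Z$ are taken symmetrically. Equation (3) is a solution of the LIF network with ring R silent if

$$
\Phi(T):=X(T^-)=\eta,\qquad X>\eta\ \text{ on }(0,T),\qquad \dot X(T^-)<0,\qquad Y>\eta .
$$

We then call it a *silent wave*. Three estimates help to check these conditions.

*Period.* At $t=0$ the series for $X$ converges to $X(T^-)+\frac12$. By Eq. (2),

$$
\Phi(T)=-\frac12+\frac1T\Big[\frac{1+s}{1+2s}+2\sum_{n\ge1}\frac{p_{qn}}{p_{qn}^2+n^2\omega^2}\Big]+e(T),\qquad |e(T)|\le\frac{s^2T^2}{100}. \tag{4}
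$$

The function $\Phi$ is continuous and tends to $+\infty$ as $T\to0$.

*Monotonicity.* Let $B$ be the 1-periodic function equal to $\frac12-\vartheta$ on $(0,1)$, and put

$$
B_*(\vartheta)=(1+s+\sigma^{\rm L})B(\vartheta)-\frac{\sigma^{\rm L}}{2K}\sum_{0<|j|\le K}B(\vartheta-jq/N).
$$

Its Fourier coefficients are $p_{qn}/(2\pi in)$ for $n\neq0$. Between kicks, Eq. (1) gives

$$
-T\dot X(t)=1+TB_*(t/T)+\sum_{n\ne0}\Big[H_{qn}(in\omega)-\frac{p_{qn}}{in\omega}\Big]e^{in\omega t}. \tag{5}
$$

So $\dot X$ is negative and bounded away from zero if

$$
T\sup|B_*|+2\sum_{n\ge1}\frac{b_{qn}}{n^2\omega^2}<1 . \tag{6}
$$

*Silence.* We have $Q_0=1+2s$, and $|Q_n|\ge n^2\omega^2$ because $M_{qn}$ has real eigenvalues. Since $2\sum_{n\ge1}(n\omega)^{-2}=T^2/12$,

$$
Y\ge s\Big[\frac1{(1+2s)T}-\frac T{12}\Big]. \tag{7}
$$

The bounds (4), (6) and (7) do not involve $\sigma^{\rm R}$.

### C. A stability criterion

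Let the network be dissipative, and let $g_j(t)$ be the $(x_0,x_j)$ entry of $Me^{-Mt}$. For a silent wave define

$$
E_k(\lambda)=\sum_{t_{jn}>0}g_j(t_{jn})\big(1-e^{-\lambda t_{jn}+2\pi ikj/N}\big),
$$

where the sum runs over spikes, that is, over $0\le j<N$ and $n\in\mathbb Z$. Call a pair $(\nu,k)$ *trivial* if $e^{-i\nu t_{jn}+2\pi ikj/N}=1$ for all $j,n$.

**Lemma.** *Suppose that coupled elements never fire simultaneously in the wave, and that*

*(i) $E_k(i\nu)\notin(-\infty,0]$ for every nontrivial pair with $\nu$ real;*

*(ii) ${\rm Re}\,E_0(i\nu)\ge c\nu^2$ near $\nu=0$, for some $c>0$.*

*Then the wave is exponentially orbitally stable, and ring R is silent for all initial conditions in a neighbourhood of it.*

*Proof.* Let $v=-\dot X(T^-)>0$. A perturbation $\delta D$ delays the spike $(j,n)$ by $\theta_{jn}=\delta x_j(t_{jn}^-)/v$. This delay adds $\theta_{jn}Me_j$ to $\delta D$, where $e_j$ is the unit vector of $x_j$. Elements that fire together are uncoupled, so their order does not matter to first order. The return map is therefore differentiable at the orbit.

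Consider a Floquet solution with multiplier $e^{\lambda T}$, ${\rm Re}\,\lambda\ge0$. It is bounded in the past and $M>0$. Hence it equals the sum of the responses to past delays, and the delays determine it. Similarly $v=\sum_{t_{jn}>0}g_j(t_{jn})$. It follows that, for every spike $(j',n')$,

$$
\sum_{t_{jn}>0}g_j(t_{jn})\big(\theta_{j'n'}-\theta_{j'-j,\,n'-n}\big)=0 . \tag{8}
$$

The quantity $\theta_{jn}e^{-\lambda t_{jn}}$ depends only on $j$ modulo $N$. A discrete Fourier transform shows that $E_k(\lambda)=0$ for each mode $k$ present in it.

As a function of $z=e^{-\lambda T/N}$, $E_k$ is analytic near the closed unit disc. By (i), the image of the unit circle avoids the negative half-line. By the argument principle, $E_k$ takes no negative value in the disc. By the open mapping theorem it has no zero in the open disc. Together with (i), this leaves only the multiplier 1 with constant $\theta$, which is the time shift.

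It remains to exclude a generalized eigenvector. After scaling, it would have delays $\theta_{jn}=t_{jn}+c_j$, with $c_j$ periodic in $j$. Averaging Eq. (8) over $j'$ would give $E_0'(0)=0$. Then (ii) would force $E_0''(0)<0$, so $E_0(\lambda)<0$ for small $\lambda>0$. This was excluded above.

Thus all other multipliers lie inside the unit circle. Nearby solutions are silent because $\min Y>\eta$. ∎

Under the same firing assumption, $E_k$ has the Fourier form

$$
TE_k(\lambda)=\sum_n\big[H_{qn}(in\omega)-H_{qn+k}(\lambda+in\omega)\big]. \tag{9}
$$

To see this, consider the $T$-periodic function

$$
t\mapsto\sum_{t+t_{jn}>0}g_j(t+t_{jn})\,e^{-\lambda(t+t_{jn})+2\pi ikj/N}.
$$

Its Fourier coefficients are $H_{qn+k}(\lambda+in\omega)/T$. Its jump at $t=0$ is $g_0(0)$, independently of $\lambda$ and $k$. Apply Dirichlet's theorem at $t=0$ for $(0,0)$ and for $(\lambda,k)$, and subtract.

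## III. RESULTS

### A. Silent states throughout the reported region

**Theorem 1.** *For the working set with $s=0.1$, a silent wave exists for every $\sigma^{\rm L}\in[-2,-0.6]$ and every real $\sigma^{\rm R}$.*

*Proof.* Take $q=25$ and put $\gamma=1.1+\sigma^{\rm L}\in[-0.9,0.5]$. Since $K$ is a multiple of 20, we have $p_{qn}=\gamma$ if $20\nmid n$, and $p_{qn}=1.1$ otherwise. Thus $B_*(\vartheta)=\gamma B(\vartheta)-\sigma^{\rm L}B(20\vartheta)/20$, and $\sup|B_*|\le|\gamma|/2+|\sigma^{\rm L}|/40$.

If $|\gamma|\le0.5$, set $T_+=2.16$. Equation (4) gives

$$
\Phi(T_+)\le-\tfrac12+\tfrac{11}{12T_+}+\tfrac{T_+}{12}\big(0.5+\tfrac{0.6}{400}\big)+0.0005<0.016 .
$$

For $T\le T_+$, the left side of (6) is at most $0.29\,T_++0.264\,T_+^2/12<0.74$.

If $-0.9\le\gamma\le-0.5$, set $T_+=1.6$. At this period $\gamma/(\gamma^2+n^2\omega^2)\le-0.47/(n\omega)^2$, so

$$
\Phi(T_+)\le-\tfrac12+\tfrac{11}{12T_+}+\tfrac{T_+}{12}\big(-0.47+\tfrac{1.57}{400}\big)+0.0005<0.012 .
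$$

For $T\le T_+$, the left side of (6) is at most $0.5\,T_++0.824\,T_+^2/12<0.98$.

In both cases $\Phi(T)=\eta$ for some $T<T_+\le2.16$, and $X$ is strictly decreasing. Equation (7) gives $Y>0.0205>\eta$. ∎

This strip contains both regions found in Ref. [7]. It also contains points with $\sigma^{\rm R}<\sigma^{\rm L}$, where the more strongly repulsive ring is the silent one.

### B. Silent attractors for the working set

**Theorem 2.** *For the working set with $s=0.1$, $\sigma^{\rm L}=-0.8$ and any $\sigma^{\rm R}\in[-0.8,1]$, there is an exponentially stable silent wave with $q=1$ and $2.19<T<2.215$.*

*Proof.* Here $p_k=0.3+0.8A_k$, with

$$
A_k=\frac{\sin(0.482\pi k)}{240\sin(\pi k/500)}-\frac1{240}.
$$

The first values are

| $k$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $p_k$ | 1.1 | 0.82634 | 0.32660 | 0.12236 | 0.26692 | 0.39857 |

For $6\le k\le250$ we have $|A_k|<0.115$. Hence $0.12<p_k<0.4$ and $b_k<0.17$, unless $k\equiv0,\pm1\pmod{500}$. Also $b_0=1.22$, $b_1<0.693$, $b_2<0.117$ and $b_3<0.025$. Since $r_k\ge p_k>s$, the network is dissipative.

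*Step 1: the period.* Average the identity $\sum_{n\ge1}n^{-2}\cos2\pi n\vartheta=\pi^2(\vartheta^2-\vartheta+\frac16)$ over $\vartheta=j/500$, $1\le j\le120$. This gives $\sum_{n\ge1}A_n/n^2=0.64258$, and so $\sum_{n\ge2}p_n/n^2=0.18121$.

For $n\ge2$ and $\omega^2\ge8$, the denominator in Eq. (4) lies between $n^2\omega^2$ and $1.005\,n^2\omega^2$. Keeping the term $n=1$ exact, we find

$$
\Phi(2.19)>0.0226,\qquad \Phi(2.215)<0.0202 .
$$

Fix a root of $\Phi=\eta$ between these periods. Then $2.836<\omega<2.87$ and $8.046<\omega^2<8.232$.

*Step 2: ring L.* The function $B_*$ is odd. On $(0,\frac12)$,

$$
B_*(\vartheta)=1.1\big(\tfrac12-\vartheta\big)-\tfrac1{300}\,\#\{1\le j\le120:\ j>500\vartheta\}\in[0,\,0.286].
$$

The left side of (6) is therefore at most $0.286\,T+0.7\,T^2/12<0.93$.

*Step 3: ring R.* For $n\ge1$ write $1/Q_n=-c_ne^{i\psi_n}$, where $\psi_n=\sum_\pm\arctan(m_\pm/n\omega)$ and $m_\pm$ are the eigenvalues of $M_n$. Then

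$$
Y=\frac sT\Big[\frac56-2\sum_{n\ge1}c_n\cos(n\omega t+\psi_n)\Big].
$$

From $|Q_n|\ge n^2\omega^2+\det M_n$ and $\det M_1>0.6728$ we obtain $c_1\le0.1147$, $c_2\le0.0311$ and $\sum_{n\ge3}c_n\le0.0491$.

The first two harmonics cannot peak together. Indeed, $\psi=2\psi_1-\psi_2$ satisfies

$$
\pi>\psi\ge2\arctan\frac{p_1+r_1}{2.87}-\frac{p_2+r_2}{5.672}\ge0.91 .
$$

For the last inequality, note that the middle expression is concave in $\sigma^{\rm R}$. Its values at $\sigma^{\rm R}=-0.8$ and $1$ exceed $0.929$ and $0.915$.

For every $u$ we have $|\sin(\psi/2)|\le2|\sin(u/2)|+|\sin(u-\psi/2)|$. The Cauchy–Schwarz inequality and $1-\cos\psi>0.386$ then give

$$
c_1\cos u+c_2\cos(2u-\psi)\le c_1+c_2-\frac{0.386}{4/c_1+1/c_2}.
$$

The right side increases with $c_1$ and $c_2$, so it is at most $0.1401$. Taking $u=\omega t+\psi_1$,

$$
Y\ge\frac{0.1}{2.215}\Big[\frac56-2(0.1401+0.0491)\Big]>0.0205>\eta .
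$$

The wave is therefore a silent wave.

*Step 4: stability.* We have $E_k(\lambda+i\omega)=E_{k-1}(\lambda)$ and $E_{-k}(-i\nu)=\overline{E_k(i\nu)}$. It suffices to treat $0\le k\le250$ and $\nu=\xi\omega$ with $|\xi|\le\frac12$. The only trivial pair in this range is $\nu=k=0$. Write $H_k(i\Omega)=F_k(\Omega)-iJ_k(\Omega)$, so that

$$
F_k=\sum_\pm\frac{w_\pm m_\pm^2}{m_\pm^2+\Omega^2},\qquad J_k=\sum_\pm\frac{w_\pm m_\pm\Omega}{m_\pm^2+\Omega^2}.
$$

For $F_k$ we use

$$
F_k\le\frac{b_k}{b_k+\Omega^2},\qquad F_k\ge\frac{b_k'}{b_k'+\Omega^2}\quad\text{with } b_k'=p_k^2\Big(1-\frac{s^2}{\Omega^2}\Big),\ \ |\Omega|>s. \tag{10}
$$

The first bound is Jensen's inequality. The second follows by inverting the matrix in $1-F_k=\Omega^2[(M_k^2+\Omega^2)^{-1}]_{11}$ and using $(p_k+r_k)^2\le(\Omega^2+r_k^2)(1+p_k^2/\Omega^2)$.

**Mode $k=0$.** By Eq. (9),

$$
{\rm Re}\,TE_0=1-F_0(\nu)-\sum_{n\ge1}\big[F_n(n\omega+\nu)+F_n(n\omega-\nu)-2F_n(n\omega)\big].
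$$

Since $F_n''\le6b_n/\Omega^4$, each second difference is at most that of $b_n/\Omega^2$. The sum $\sum_{n\ge1}[(n+\xi)^{-2}+(n-\xi)^{-2}-2n^{-2}]$ is a power series in $\xi^2$ with positive coefficients. It equals $2\pi^2/3-4$ at $\xi=\frac12$, so it is at most $10.4\,\xi^2$. Hence

$$
{\rm Re}\,TE_0\ge\Big(\frac8{1.22+2}-\frac{1.22\cdot10.4}{8}\Big)\xi^2\ge0.8\,\xi^2 .
$$

This proves (ii), and (i) for $k=0$.

For $k\ge1$, Eq. (10) gives $2\omega^2[F_1(\omega)+F_2(2\omega)]\ge1.31$. With $z=|\xi|$ and $S_k=\sum_{n\ne0}b_{n+k}/n^2$, Eq. (9) yields

$$
\omega^2\,{\rm Re}\,TE_k\ge\frac{8z^2}{b_k/8+z^2}+1.31-\frac{S_k}{(1-z)^2}. \tag{11}
$$

To bound $S_k$, start from $0.17\pi^2/3<0.5593$ and correct for the entries $b_0,b_{\pm1},b_2,b_3$. Their periodic repetitions have $|n|\ge249$ and add less than $0.001$. Thus

$$
\begin{aligned}
S_1&\le0.5603+1.05+\tfrac{0.523}4-0.053-\tfrac{0.145}4<1.652,\\
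S_2&\le0.5603+0.523\big(1+\tfrac19\big)+\tfrac{1.05}4-0.145<1.26,\\
S_k&\le0.5603+0.523\big(\tfrac14+\tfrac1{16}\big)+\tfrac{1.05}9<0.85\qquad(k\ge3).
\end{aligned}
$$

**Modes $k\ge2$.** Use $b_k<0.17$ and $S_k<1.26$ in (11).

- For $z\le0.1$, the right side is at least $255z^2-3.78z+0.05>0$.
- For $0.1\le z\le0.2$, the first term exceeds $2.5$ and the subtracted term is below $2$.
- For $0.2\le z\le0.5$, the first term exceeds $5.2$ and the subtracted term is at most $5.04$.

So ${\rm Re}\,E_k>0$.

**Mode $k=1$ with $z\ge0.08$.** For the term $n=-1$, Eq. (10) gives the sharper bound $\omega^2F_0(\nu-\omega)\le1.063/(1-z)^2$. We may therefore replace $S_1$ in (11) by $1.652-1.22+1.063<1.5$.

On $[0.08,0.37]$ the first term of (11) is at least $6.8z$. The concave function $6.8z+1.31-1.5/(1-z)^2$ is positive at both ends of this interval. On $[0.37,0.5]$ the first term exceeds $4.8$ and the subtracted term is at most $6$. So ${\rm Re}\,E_1>0$.

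**Mode $k=1$ with $z\le0.08$.** Here we show that the imaginary part is negative. By Eq. (9),

$$
{\rm Im}\,TE_1=J_1(\nu)+\sum_{n\ge1}\big[J_{n+1}(n\omega+\nu)-J_{n-1}(n\omega-\nu)\big].
$$

The functions $J_k$ are odd. For $\Omega>0$, their definition and Eq. (2) give

$$
\frac{p_k}\Omega-\frac{b_k}{2\Omega^2}\le J_k\le\frac{p_k}\Omega,\qquad
J_k\ge\frac{p_k\Omega}{p_k^2+\Omega^2}-\frac{s^2}{\Omega^2},\qquad
J_1\le\Omega\,G_1(0)\le\frac{\Omega}{0.814}.
$$

By the first pair of bounds, the terms with $n\ge3$ sum to at most

$$
0.005+\frac1\omega\sum_{n\ge3}\Big[\frac{p_{n+1}}{n+\xi}-\frac{p_{n-1}}{n-\xi}\Big].
$$

At $\xi=0$ the last sum equals $-p_2/3-p_3/4+\sum_{n\ge4}2p_n/(n^2-1)<0.095$. It decreases with $\xi$, and it is larger by at most $0.026$ at $\xi=-0.08$. We obtain the following upper bounds.

| term | $0\le\xi\le0.08$ | $-0.08\le\xi\le0$ |
|---|---|---|
| $J_1(\nu)$ | 0.283 | 0 |
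| $J_2(\omega+\nu)$ | 0.116 | 0.126 |
| $-J_0(\omega-\nu)$ | −0.332 | −0.313 |
| $J_3(2\omega+\nu)$ | 0.022 | 0.023 |
| $-J_1(2\omega-\nu)$ | −0.140 | −0.135 |
| all $n\ge3$ | 0.039 | 0.049 |
| total | −0.012 | −0.250 |

Thus (i) holds in all cases. All spike times are distinct for $q=1$, so the Lemma applies. ∎

At $\sigma^{\rm R}=-0.8$ the rings are identical, and exchanging them gives a second attractor in which L is silent. The initial condition alone then decides which ring fires.

Because the spike times are distinct and the crossings are transversal, the return map is smooth in all parameters. The attractor therefore survives any sufficiently small inhomogeneity in the neurons or the links.

### C. Silent attractors for general couplings

**Theorem 3.** *Let $s>0$, $\sigma^{\rm L}<0$, $\sigma^{\rm R}\in\mathbb R$ and $\Lambda>1$ be such that $M(\Lambda)$ is positive definite. There is $\rho_0>0$, depending only on these four numbers, with the following property. For all $N,K,q$ with*

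$$
\max_\phi\ell(\phi)\le\Lambda,\qquad \eta\le qK/N\le\rho_0,
$$

*there is an exponentially stable silent wave with winding number $q$.*

In particular, at least $(\rho_0-\eta)N/K-1$ silent attractors coexist. The choice $\Lambda=2$ is valid for every $K$.

*Proof.* Put $a=-\sigma^{\rm L}$, $\rho=qK/N$ and $\tau=Kh=\rho T$. Constants depend only on $s,\sigma^{\rm L},\sigma^{\rm R},\Lambda$, and $o(\cdot)$ refers to $\rho\to0$. By convexity, $M(\ell)>0$ for $0\le\ell\le\Lambda$. Since $qK<N$, coupled elements never fire together.

*Step 1: the response to one spike.* Unroll the ring to $\mathbb Z$, so that sums over spikes become sums over $(j,n)\in\mathbb Z^2$. With $\mathbf e=(1,0)^{\mathsf T}$, the response at distance $j$ is

$$
\Gamma_j(t)=\Gamma_{-j}(t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-M(\ell(\phi))t}\,\mathbf e\;e^{ij\phi}\,d\phi ,
$$

and $g_j$ is replaced by the first component of $-\dot\Gamma_j$. We claim that, for some $c,\kappa>0$,

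$$
|\Gamma_j|+|\dot\Gamma_j|+|\ddot\Gamma_j|\le C\epsilon_je^{-\kappa t},\qquad \epsilon_0=1,\quad\epsilon_j=K^{-1}e^{-c|j|/K}\ \ (j\ne0). \tag{12}
$$

Let $f(A)$ be $e^{-M(1-A)t}\mathbf e$ or one of its first two time derivatives. It is entire in $A$. It is bounded by $Ce^{-\kappa t}$ on a complex neighbourhood of $[1-\Lambda,1]$, where the Hermitian part of $M(1-A)$ remains positive.

Write $f(A)=f(0)+f'(0)A+A^2R(A)$ and substitute $A=1-\ell(\phi)$. The first two terms contribute only for $|j|\le K$, and they obey (12). In the third, move the contour to ${\rm Im}\,\phi=\pm c/K$ with $c$ small. This changes $A$ by at most $e^c-1$ and produces the factor $e^{-c|j|/K}$. On the new contour the mean of $|A|^2$ is at most $e^{2c}/2K$, by Parseval's identity. This proves (12).

*Step 2: the profile.* Extend $\Gamma_j$ by zero to $t<0$. Then $(X,Y)(t)=\sum_{j,n}\Gamma_j(t+nT+jh)$. For $j\ge1$ the function $\Gamma_j$ is continuous at 0. Its slope jumps there by $-\frac a{2K}\mathbf e$ if $j\le K$, and does not jump otherwise. Taylor's formula and (12) give

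$$
\Gamma_j(t+jh)+\Gamma_j(t-jh)-2\Gamma_j(t)=-\frac a{2K}1_{j\le K}\,(jh-|t|)_+\,\mathbf e+O\big(\epsilon_jj^2h^2e^{\kappa jh-\kappa|t|}\big).
$$

Moreover $\sum_j\Gamma_j(t)=e^{-M_0t}\mathbf e$ for $t>0$, and $M_0$ has eigenvalues $1$ and $1+2s$. Summing over $j$ and $n$, we obtain for small $\tau$, large $T$ and $0<t<T$,

$$
\begin{aligned}
X(t)&=\tfrac12(U_1+U_{1+2s})(t)-\Theta(t)-\Theta(T-t)+O(\tau^2),\\
Y(t)&=\tfrac12(U_1-U_{1+2s})(t)+O(\tau^2).
\end{aligned} \tag{13}
$$

Here $U_m(t)=e^{-mt}/(1-e^{-mT})$ and $\Theta(t)=\frac a{2K}\sum_{j=1}^K(jh-t)_+$. Note that $\Theta(0)=\chi\tau$, with $\chi=a(K+1)/4K\in[a/4,a/2]$.

*Step 3: existence.* Define $T_1<T_2$ by $e^{-T_1}=6\chi\rho T_1$ and $e^{-T_2}=\chi\rho T_2$. On $[T_1,T_2]$ we have $T\to\infty$ as $\rho\to0$, and $\chi\tau\le e^{-T}\le6\chi\tau$. Equation (13) gives

$$
\Phi(T)=\tfrac12e^{-T}-\chi\tau+o(\tau).
$$

Hence $\Phi(T_1)=(2+o(1))\chi\rho T_1>\rho\ge\eta$ and $\Phi(T_2)<0$. Fix a root of $\Phi=\eta$ in this interval.

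The function $U_1-U_{1+2s}$ first increases and then decreases, and its two end values are equal. Therefore

$$
Y\ge\tfrac12e^{-T}+o(\tau)=\eta+\chi\tau+o(\tau)>\eta .
$$

For $X$ there are three ranges.

- For $t\le T/2$, we have $X\ge\frac12e^{-T/2}-O(\tau)>\eta$.
- For $T/2\le t\le T-\tau/4$, we have $X-\eta\ge\Theta(0)-\Theta(\tau/4)-O(\tau^2)\ge\chi\tau/4-O(\tau^2)>0$.
- For $T-\tau/4\le t<T$, at least $3K/4$ neighbours have just fired and have $x=1+o(1)$. The other variables in the equation for $\dot X$ are $o(1)$. Thus $\dot X\le-3a/8+o(1)$.

So this is a silent wave.

*Step 4: stability.* Reduce $\alpha=2\pi k/N-\nu h$ and $\beta=-\nu T$ modulo $2\pi$ to $[-\pi,\pi]$. The pair $(\nu,k)$ is trivial exactly when $\alpha=\beta=0$, and

$$
{\rm Re}\,E_k(i\nu)=\sum_{t_{jn}>0}g_j(t_{jn})\big[1-\cos(j\alpha+n\beta)\big].
$$

Put $\hat\alpha=\min(1,K|\alpha|)$. The bracket is at most $C[(1+|j|/K)^2\hat\alpha^2+n^2\beta^2]$. Also $\ell(\alpha)\ge c'\hat\alpha^2$. This follows from $1-\cos u\ge2u^2/\pi^2$ when $K|\alpha|\le\pi$, and from the Dirichlet kernel bound $\ell\ge\frac12$ otherwise.

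Terms with $|j|h>T/2$ have $|j|/K>1/(2\rho)$. By (12) they contribute $O(e^{-c''/\rho})(\hat\alpha^2+\beta^2)$, and $e^{-c''/\rho}=o(e^{-T})$. All remaining terms have $n\ge0$.

For $n=0$ we have $j\ge1$ and $g_j(jh)=\frac a{2K}1_{j\le K}+O(\epsilon_jjh)$. These terms contribute $\frac a2\ell(\alpha)+O(\tau)\hat\alpha^2$.

For $n\ge1$, replace $g_j(t_{jn})$ by $g_j(nT)$ and restore the sum over all $j$. By (12) the total error is $O(\tau e^{-\kappa T/2}+e^{-c''/\rho})(\hat\alpha^2+\beta^2)$. Since $g_j=g_{-j}$, the $n$-th term becomes

$$
(1-\cos n\beta)\sum_jg_j(nT)+O(e^{-\kappa nT})\hat\alpha^2,\qquad \sum_jg_j(t)=\tfrac12\big[e^{-t}+(1+2s)e^{-(1+2s)t}\big]>0 .
$$

Recall that $\tau=O(e^{-T})$. Altogether,

$$
{\rm Re}\,E_k(i\nu)\ge\tfrac a2\ell(\alpha)+\tfrac12e^{-T}(1-\cos\beta)-o(1)\hat\alpha^2-o(e^{-T})\beta^2\ge c'''\big(\hat\alpha^2+e^{-T}\beta^2\big)
$$

for small $\rho$. Both hypotheses of the Lemma follow. ∎

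### D. Repulsive and weak inter-ring coupling

The next theorem concerns all solutions, periodic or not. A bar denotes the average over a ring.

**Theorem 4.**

*(a) Let $-1\le s\le0$, with arbitrary $\sigma^{\rm L},\sigma^{\rm R}$. Then ring R fires no later than*

$$
t=\frac1{1+s}\ln\Big[1+\frac{(1+s)(\bar y(0)-\eta)}{\eta}\Big],
$$

*where the expression is understood as a limit at $s=-1$.*

*(b) In a dissipative network, a ring can be silent only if*

$$
s>s_c=2\eta=\frac{2(\mu-u_{\rm th})}{u_{\rm th}-u_{\rm rest}} .
$$

*Conversely, for every $s>s_c$ there is a dissipative network with a silent wave.*

*(c) If $s>0$ and $\sigma^{\rm L}=\sigma^{\rm R}\ge0$, no ring can be silent.*

*Proof.* (a) Until R fires, $w=\bar y-\eta$ is nonnegative. Since $\bar x\ge\eta$ and $s\le0$,

$$
\dot w=-(1+s)\bar y+s\bar x\le-(1+s)w-\eta .
$$

Integration gives the bound.

(b) Dissipativity implies $s>-\frac12$, so by (a) we may assume $0<s\le2\eta$. Suppose that R is silent. Put

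$$
y_*=\frac{s}{1+s}\big(\eta+\tfrac12\big),\qquad b_*=\frac{1+2s}{1+s}\big(\eta+\tfrac12\big),\qquad Z=\big(x-(\eta+\tfrac12)\mathbf 1,\ y-y_*\mathbf 1\big).
$$

The condition $s\le2\eta$ is equivalent to $y_*\le\eta$, so $\bar y-y_*\ge0$. Consider

$$
\mathcal E=\frac{|Z|^2}{2N}+\frac{b_*}{s}(\bar y-y_*)\ge0 .
$$

A spike in ring L moves one component of $Z$ from $-\frac12$ to $+\frac12$, so it leaves $\mathcal E$ unchanged. Between spikes,

$$
\dot Z=-MZ-(b_*\mathbf 1,0),\qquad \dot{\bar y}=-(1+s)(\bar y-y_*)+s\big(\bar x-\eta-\tfrac12\big).
$$

The terms containing $\bar x$ cancel in $\dot{\mathcal E}$, and

$$
\dot{\mathcal E}=-\frac{Z^{\mathsf T}MZ}N-(1+s)\frac{b_*}s(\bar y-y_*)\le-\min(2m_*,\,1+s)\,\mathcal E ,
$$

where $m_*>0$ is the least eigenvalue of $M$. Hence $Z\to0$. Every spike requires $|Z|\ge\frac12$, so ring L eventually stops firing too. Then $D\to0$ by Eq. (1), which contradicts $D\ge\eta$.

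For the converse, take $N=2K+1$ and $q=1$. All modes $k\not\equiv0$ then share one value of $\ell$. Choose the intra-ring couplings so that $p_k=1/N$ and $r_k=N(1+s^2)$ for these modes. This network is dissipative, and

$$
B_*(\vartheta)=\frac{B(\vartheta)}N+\Big(1+s-\frac1N\Big)\frac{B(N\vartheta)}N .
$$

Let $N\to\infty$. For each fixed $n\ne0$ we have $p_n\to0$, $r_n\to\infty$ and $|Q_n|\ge|n|\omega r_n\to\infty$. The remainders in Eq. (2) and the terms $1/|Q_n|$ are dominated by $C/n^2$. Equations (2)–(5) therefore give

$$
\Phi(T)\to\frac{1+s}{(1+2s)T}-\frac12,\qquad -T\dot X\to1,\qquad Y\to\frac s{(1+2s)T},
$$

uniformly in $t$ and locally uniformly in $T$. So $\Phi=\eta$ has roots converging to $T=(1+s)/[(1+2s)(\eta+\frac12)]$. Along these roots $Y\to y_*$, and $y_*>\eta$ because $s>2\eta$. For large $N$ we obtain a silent wave.

(c) Suppose that R is silent, and write $\sigma$ for the common coupling. The network is dissipative, so some element $j$ of L fires at arbitrarily late times; otherwise $D\to0$.

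The vector $d=e^{(1+2s)t}(x-y)$ obeys $\dot d=-\sigma\mathcal Ld$ and receives only positive kicks. The matrix $e^{-\sigma\mathcal Lt}$ is stochastic. Its diagonal entries are at least $1/N$, by its Fourier expansion. After a spike of $j$ at time $t_1$, we thus have at all later times

$$
d_j\ge e^{(1+2s)t_1}/N-\max_i|d_i(0)| .
$$

This is positive when $t_1$ is large. But the next spike of $j$ requires $x_j=\eta\le y_j$, that is, $d_j\le0$. ∎

For the working set, $s_c=2/49\approx0.041$. At $s=-0.1$, part (a) shows that a ring whose mean potential is at least $u_{\rm rest}$ fires within $4.24$ time units, whatever the intra-ring couplings.

## IV. CONCLUSION

The subthreshold ring observed in Ref. [7] need not be a transient. Exact silent states exist across the whole reported region and for every coupling within the silent ring. They attract open sets of initial conditions in the simulated network at $\sigma^{\rm L}=-0.8$, and in the general class of Theorem 3. Their absence at $s=-0.1$ holds for all initial conditions and all intra-ring couplings.

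A mismatch between the rings is not required. In the waves of Theorem 3, the resets of repulsively coupled neighbours push an element of L over threshold early. Its partner in R receives no such push, and the attractive link pulls it down after each reset.

For identical rings with $M(\ell(\phi))>0$ for all $\phi$, Theorems 3 and 4 give a complete criterion in terms of signs. Silent attractors occur for long rings and small $\eta$ if and only if $s>0$ and $\sigma^{\rm L}=\sigma^{\rm R}<0$. The two mirror attractors resemble models of unihemispheric sleep [16], here with exactly equal hemispheres.

Several questions remain open. Our attractors are travelling waves, whereas the active ring in Ref. [7] shows chimera or disordered dynamics. We have not proved that those particular trajectories remain silent, nor estimated the basins of the waves. For $\sigma^{\rm L}\le-0.9$ and $\sigma^{\rm R}\le1$ the working network is not dissipative, and Theorem 1 asserts existence only. Finally, $s_c$ is optimal over all dissipative networks, but the threshold for a given geometry, or for attracting states, may be larger.

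## REFERENCES

[1] Kuramoto, Y. and Battogtokh, D. (2002), Coexistence of coherence and incoherence in nonlocally coupled phase oscillators, *Nonlinear Phenomena in Complex Systems* **5**, 380.

[2] Abrams, D. M. and Strogatz, S. H. (2004), Chimera states for coupled oscillators, *Physical Review Letters* **93**, 174102.

[3] Laing, C. R. and Omel'chenko, O. (2020), Moving bumps in theta neuron networks, *Chaos* **30**, 043117.

[4] Tsigkri-DeSmedt, N. D., Hizanidis, J., Schöll, E., Hövel, P. and Provata, A. (2017), Chimeras in leaky integrate-and-fire neural networks: effects of reflecting connectivities, *European Physical Journal B* **90**, 139.

[5] Provata, A., Hizanidis, J., Anesiadis, K. and Omel'chenko, O. E. (2024), Mechanisms for bump state localization in two-dimensional networks of leaky Integrate-and-Fire neurons, arXiv:2410.14256.

[6] Anesiadis, K. and Provata, A. (2022), Synchronization in multiplex Leaky Integrate-and-Fire networks with nonlocal interactions, *Frontiers in Network Physiology* **2**, 910862.

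[7] Anesiadis, K. and Hizanidis, J. (2023), The effect of intra- and inter-ring couplings in Leaky Integrate-and-Fire multiplex networks, arXiv:2310.07549.

[8] Olmi, S., Politi, A. and Torcini, A. (2010), Collective chaos in pulse-coupled neural networks, *Europhysics Letters* **92**, 60007.

[9] Ratas, I. and Pyragas, K. (2017), Symmetry breaking in two interacting populations of quadratic integrate-and-fire neurons, arXiv:1705.06490.

[10] Jüttner, B., Henriksen, C. and Martens, E. A. (2020), Birth and destruction of collective oscillations in a network of two populations of coupled type 1 neurons, arXiv:2009.11589.

[11] Chow, C. C. and Kopell, N. (2000), Dynamics of spiking neurons with electrical coupling, *Neural Computation* **12**, 1643.

[12] Gerstner, W., van Hemmen, J. L. and Cowan, J. D. (1996), What matters in neuronal locking?, *Neural Computation* **8**, 1653.

[13] Bressloff, P. C. and Coombes, S. (1998), Traveling waves in a chain of pulse-coupled oscillators, *Physical Review Letters* **80**, 4815.

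[14] Bressloff, P. C. (2000), Traveling waves and pulses in a one-dimensional network of excitable integrate-and-fire neurons, *Journal of Mathematical Biology* **40**, 169.

[15] Avitabile, D., Davis, J. L. and Wedgwood, K. C. A. (2020), Bump attractors and waves in networks of leaky integrate-and-fire neurons, arXiv:2009.07960.

[16] Ramlow, L. et al. (2019), Partial synchronization in empirical brain networks as a model for unihemispheric sleep, arXiv:1904.05949.
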